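\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Seshadri constants and singular loci of theta divisors}
\author{Claude}
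\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a simple abelian variety of dimension $g$, an ample divisor with Seshadri constant at most $3-\delta$ is singular along a set of dimension at least $\frac{2}{3}\delta g-6$. The underlying inequality is an equality for theta divisors of hyperelliptic Jacobians. It connects Seshadri constants with the Andreotti--Mayer loci beyond the threshold $2$ of Debarre's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Our main result bounds the multiplicity of a curve on an abelian variety in terms of its degree against an ample divisor. The bound improves as the singular locus of the divisor gets smaller. The empty set is given dimension $-1$ and infinite codimension.

\begin{intro-theorem}\label{thm:main}
Let $D$ be a reduced ample divisor on an abelian variety $A$. Let $C\subseteq A$ be an irreducible curve through the origin, generating an abelian subvariety of dimension $h$, and set
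$$c=\min\{h+1,\ \codim_A\Sing(D)\}.$$
Then
$$D\cdot C\ \ge\ \frac{6h}{3h+6-c}\cdot\mult_0(C).$$
\end{intro-theorem}

The infimum of $(D\cdot C)/\mult_0(C)$ over all curves is the Seshadri constant $\eps(A,D)$; see \S\ref{scn:seshadri}. It is always at least $1$, and Nakamaye \cite{Nakamaye} showed that equality forces an elliptic curve to split off. For a principally polarized abelian variety (ppav) $(A,\Theta)$ of dimension $g$, this invariant was brought into the Schottky problem by Lazarsfeld \cite{Lazarsfeld}. He proved that it grows linearly with $g$ on a very general ppav, whereas on the Jacobian of an $e$-gonal curve
$$\eps(A,\Theta)\le \frac{eg}{g+e-1}.$$

An older approach to the same problem, due to Andreotti and Mayer \cite{AM}, uses the loci
$$N_k=\{(A,\Theta)\mid \dim\Sing(\Theta)\ge k\}.$$
The extremal cases of both approaches were settled very recently. For an indecomposable ppav with $g\ge4$, each of the conditions
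$$\eps(A,\Theta)<2\qquad\text{and}\qquad \dim\Sing(\Theta)=g-3$$
characterizes hyperelliptic Jacobians. The first statement was conjectured by Debarre \cite{Debarre2} and proved by Grushevsky--Shatsila \cite{GS}; see also \cite{Alvarado}. The second was conjectured by Beauville, and proved by Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ}.

This raises the question of whether a small Seshadri constant forces $\Theta$ to be singular outside the extremal case as well. The proof of Debarre's conjecture goes through second order theta functions vanishing to order four at the origin, and these say nothing about curves of ratio $2$ or more. We know of no earlier result deriving singularities of $\Theta$ from the Seshadri constant in that range. Theorem \ref{thm:main} gives a positive answer up to a threshold which tends to $3$.

\begin{intro-theorem}\label{thm:theta}
Every simple ppav $(A,\Theta)$ of dimension $g\ge2$ satisfies
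$$\eps(A,\Theta)\ \ge\ \frac{6g}{2g+6+\dim\Sing(\Theta)},$$
and equality holds if it is a hyperelliptic Jacobian. In particular, if $\eps(A,\Theta)\le 3-\delta$ with $\delta>0$, then
$$\dim\Sing(\Theta)\ge \tfrac{2}{3}\,\delta g-6.$$
\end{intro-theorem}

This may be compared with the theorem of Beauville--Debarre \cite{BD}, which derives the Andreotti--Mayer condition from a trisecant of the Kummer variety. At the first value not covered by Debarre's conjecture, namely $\eps(A,\Theta)=2$, we obtain the following.

\begin{intro-corollary}\label{cor:two}
Let $(A,\Theta)$ be a ppav of dimension $g$ with no nonzero abelian subvariety of dimension at most $5$. If $\eps(A,\Theta)<2+\frac{2}{3g-1}$, then $(A,\Theta)\in N_{g-6}$.
\end{intro-corollary}

For $g\ge7$, the Prym locus is a component of $N_{g-6}$ by \cite{Debarre1}. At the opposite end, when the divisor is smooth, a Seshadri constant bounded away from $3$ from above is always caused by an abelian subvariety of bounded dimension.

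\begin{intro-corollary}\label{cor:smooth}
Let $D$ be a smooth ample divisor on an abelian variety $A$, and suppose that $\eps(A,D)<3-\delta$ with $\delta>0$. Then there is a nonzero abelian subvariety $B\subseteq A$ with $\dim B<\frac{15}{2\delta}$ and $\eps(B,\cO_B(D))<3-\delta$.
\end{intro-corollary}

A consequence for torsion points on curves is given in Corollary \ref{cor:torsion}.

To measure how close Theorem \ref{thm:main} is to being optimal, let $\eps(g,c)$ be the infimum of $\eps(A,D)$ over all simple abelian varieties $A$ of dimension $g$ and all effective ample divisors $D$ with $\dim\Sing(D)\le g-c$.

\begin{intro-theorem}\label{thm:optimal}
For $g\ge2$ and $2\le c\le g+1$ we have
$$\frac{6g}{3g+6-c}\ \le\ \eps(g,c)\ \le\ \frac{4g}{2g+2-c},$$
with equality on the left for $c=3$. In particular, as $g\to\infty$, we have $\eps(g,c)\to2$ if and only if $c/g\to0$.
\end{intro-theorem}

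\noindent
{\bf Remark.} These results fall short of a complete picture in two ways. We do not classify the ppavs with $2\le\eps(A,\Theta)<3$, among which are the trigonal Jacobians. Moreover, for smooth divisors Theorem \ref{thm:optimal} only places the best asymptotic threshold between $3$ and $4$.

\medskip

The proof of Theorem \ref{thm:main} studies the intersections $D\cap(D-a)$ as $a$ moves along $C$. On each branch of $C$ at the origin the two equations become dependent, and removing this dependence lowers the degree of the normal bundle of the family. On the other hand, constant vector fields generate the normal bundle wherever the two divisors are transverse, so suitable Segre numbers are nonnegative. We test them against the translate of $D$ by $a/2$, and the resulting inequality is the one we want.

Several ingredients are classical. The degeneration of $\Theta\cap(\Theta-a)$ as $a\to0$ appears in \cite{BD}. Tangencies between translates of a theta divisor were studied by Mumford \cite{Mumford} and Ciliberto--van der Geer \cite{CvdG}, and Proposition \ref{prop:tangency} is a variant of their comparison of two Gauss maps. Positivity of Segre classes of the normal bundle is a standard tool for codimension two subvarieties of projective space \cite{HS}, and we handle excess components in the manner of the St\"uckrad--Vogel algorithm \cite{Vogel}.

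\section{Preliminaries}

Throughout this section, $A$ is an abelian variety of dimension $g$ with Lie algebra $V$, and $D$ is an effective ample divisor on $A$. We write $\Sing(D)$ for the set where a local equation of $D$ vanishes together with its differential, and $D_a=D-a$ for the pullback of $D$ under translation by $a$.

\subsection{Seshadri constants}\label{scn:seshadri}
The \emph{Seshadri constant} of $D$ is
$$\eps(A,D)=\inf_C\ \frac{D\cdot C}{\mult_0(C)},$$
where $C$ runs over the irreducible curves through the origin. It depends only on the numerical class of $D$; see \cite[\S5.1]{PAG}.

It is convenient to work with parametrized curves. Let $\nu\colon\Gamma\to A$ be a nonconstant morphism from a smooth connected projective curve, whose image $C$ contains the origin. Let $E=\nu^{-1}(0)$ be the scheme-theoretic fiber, viewed as a divisor on $\Gamma$, and set
\begin{equation}\label{eqn:dm}
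d=\deg\nu^*\cO_A(D)\qquad\text{and}\qquad m=\deg E.
\end{equation}
When $\nu$ is the normalization of $C$, these numbers are $D\cdot C$ and $\mult_0(C)$. In general both are multiplied by the degree of $\Gamma\to C$, so that $\eps(A,D)\le d/m$.

\subsection{Intersection numbers}\label{scn:numbers}
With $\nu$ as above, consider the morphisms
$$p_0,\,p_1\colon A\times\Gamma\to A,\qquad p_0(z,u)=z,\quad p_1(z,u)=z+\nu(u).$$
Let $\theta\in H^2(A,\Q)$ be the class of $D$, and let $F$ be the class of a fiber $A\times\{u\}$. The K\"unneth decomposition of $p_1^*\theta$ has the form
$$p_1^*\theta=p_0^*\theta+\ell+dF,\qquad \ell\in H^1(A,\Q)\otimes H^1(\Gamma,\Q).$$
For $t\in\Q$ we define
$$x_t=p_0^*\theta+t\,\ell+t^2d\,F.$$
Thus $x_0=p_0^*\theta$ and $x_1=p_1^*\theta$. Moreover, $4x_{1/2}$ is the pullback of $\theta$ under $(z,u)\mapsto 2z+\nu(u)$. Hence $x_{1/2}$ is a nef $\Q$-divisor class.

\begin{lemma}\label{lem:numbers}
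For all $t_0,\dots,t_g\in\Q$ we have
$$x_{t_1}\cdots x_{t_g}\cdot F=(D^g)\qquad\text{and}\qquad
x_{t_0}\cdots x_{t_g}=\frac{d\,(D^g)}{g}\sum_{i<j}(t_i-t_j)^2.$$
\end{lemma}

\begin{proof}
The first formula holds because every $x_t$ restricts to $\theta$ on a fiber. For the second, considering K\"unneth degrees shows that the only monomials of degree $g+1$ in $x_0,\ell,F$ which can be nonzero are $x_0^gF=(D^g)$ and $x_0^{g-1}\ell^2$. Therefore
$$x_{t_0}\cdots x_{t_g}=d\,(D^g)\sum_i t_i^2+(x_0^{g-1}\ell^2)\sum_{i<j}t_it_j.$$
Since $x_1$ is pulled back from $A$, we have $x_1^{g+1}=0$. Taking all $t_i=1$ gives $x_0^{g-1}\ell^2=-\frac{2}{g}\,d\,(D^g)$, and substituting this value gives the formula.
\end{proof}

\subsection{Tangency loci}\label{scn:tangency}
Fix $a\in A$. On $D\cap D_a$, the differentials of local equations $f$ of $D$ and $f_a$ of $D_a$ define a map of vector bundles
$$\bigl(\cO_A(-D)\oplus\cO_A(-D_a)\bigr)|_{D\cap D_a}\longrightarrow V^*\otimes\cO_{D\cap D_a}.$$
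The \emph{tangency locus} $T_a$ is the set of lines in the fibers of the source which are sent to zero. It is a closed subset of a $\PP^1$-bundle over $D\cap D_a$, given locally by
$$T_a=\bigl\{(z,[\lambda:\mu])\ \big|\ f(z)=f_a(z)=0,\ \ \lambda\,df(z)+\mu\,df_a(z)=0\bigr\}.$$
It is empty exactly when $D$ and $D_a$ are smooth and transverse along their intersection.

\section{Intersections of translates}

\subsection{Positivity away from the tangency locus}
We begin with a version of Theorem \ref{thm:main} in which the singular locus of $D$ is replaced by the tangency locus at a single point of the curve.

\begin{proposition}\label{prop:key}
Let $D$ be an effective ample divisor on an abelian variety $A$ of dimension $g\ge2$. Let $\nu\colon\Gamma\to A$ be as in \S\ref{scn:seshadri}, and assume that its image generates $A$. Let $1\le r\le g$ be an integer. If $r\ge2$, assume in addition that
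$$\dim T_a\le g-1-r\qquad\text{for some }a\in\nu(\Gamma)\smallsetminus\{0\}.$$
Then, with $d$ and $m$ as in \eqref{eqn:dm},
$$d\ \ge\ \frac{6g}{3g+4-r}\cdot m.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the family.}
On $A\times\Gamma$, set $\mathcal D_0=p_0^*D=D\times\Gamma$ and $\mathcal D_1=p_1^*D$. These divisors have no common component. Indeed, suppose that $D'\times\Gamma\subseteq\mathcal D_1$ for a component $D'$ of $D$. Then $D'+\nu(\Gamma)$ is an irreducible subset of $D$ containing $D'$, hence equal to $D'$. As $\nu(\Gamma)$ generates $A$, the divisor $D'$ would be invariant under all translations, which is absurd.

Thus $\mathcal D_1$ restricts to an effective Cartier divisor on $\mathcal D_0$. The morphisms $p_0$ and $p_1$ agree on the subscheme $A\times E$, so this divisor contains $D\times E$. Consequently
$$X=\mathcal D_1|_{\mathcal D_0}-(D\times E)$$
is again an effective Cartier divisor on $\mathcal D_0$. Put
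$$y=x_1-mF.$$
The scheme $X$ is a local complete intersection of codimension two in $A\times\Gamma$, with class $x_0y$. Its normal bundle $N$ sits in an exact sequence
\begin{equation}\label{eqn:normal}
0\longrightarrow\cO_X\bigl(\mathcal D_1-(A\times E)\bigr)\longrightarrow N\longrightarrow\cO_X(\mathcal D_0)\longrightarrow0,
\end{equation}
so its Chern roots are $y$ and $x_0$.

Let $\pi\colon P\to X$ be the bundle of one-dimensional quotients of $N$, and let $\xi=c_1(\cO_P(1))$. The scheme $P$ has pure dimension $g$. It has the following two properties.

\begin{enumerate}
\item[(i)] The class $\xi$ is nef on every fiber of $P\to\Gamma$. Indeed, both line bundles in \eqref{eqn:normal} are ample on the fibers of $X\to\Gamma$, and an extension of nef bundles is nef \cite[Theorem 6.2.12]{PAG}.
\smallskip
\item[(ii)] The constant vector fields on $A$ give a map $V\otimes\cO_X\to N$, and hence sections of $\cO_P(1)$. Let $\Sigma\subseteq P$ be their common zero set. If $u\in\Gamma$ and $a=\nu(u)\neq0$, then the fiber of $\Sigma$ over $u$ is $T_a$. Indeed, near $A\times\{u\}$ we have $X=\mathcal D_0\cap\mathcal D_1$, so a point of $P$ over $(z,u)$ is a line in $N^*$ spanned by a combination, with coefficients $\lambda$ and $\mu$, of the two local equations. The section given by $v\in V$ vanishes there if and only if $\lambda\,\partial_vf(z)+\mu\,\partial_vf_a(z)=0$.
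\end{enumerate}

\smallskip
\emph{Step 2: positivity.}
We show that
\begin{equation}\label{eqn:positive}
\xi^{r}\cdot x_{1/2}^{\,g-r}\cdot[P]\ \ge\ 0.
\end{equation}
For $r=1$ the left hand side is $x_{1/2}^{\,g-1}\cdot[X]$, which is nonnegative because $x_{1/2}$ is nef. For $r\ge2$, it suffices to apply the following statement to the components of $P$.

\smallskip\noindent
\emph{Claim:} every irreducible subvariety $W\subseteq P$ of dimension $w\ge g-r$ satisfies
$$\xi^{\,w-g+r}\cdot x_{1/2}^{\,g-r}\cdot[W]\ge0.$$

We argue by induction on $w$. If $w=g-r$, only the nef class $x_{1/2}$ appears. If $W$ lies in a fiber of $P\to\Gamma$, both classes are nef on $W$ by (i). So assume that $w>g-r$ and that $W$ maps onto $\Gamma$. Choose $u\in\Gamma$ such that $a=\nu(u)$ is as in the hypothesis. The fiber of $W$ over $u$ has dimension
$$w-1\ge g-r>\dim T_a,$$
so $W\not\subseteq\Sigma$ by (ii). Some section of $\cO_P(1)$ is therefore not identically zero on $W$. It follows that $\xi\cdot[W]$ is represented by an effective, possibly zero, cycle of dimension $w-1$. The induction hypothesis applies to its components, and the Claim follows.

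\smallskip
\emph{Step 3: computation.}
From $(\xi-x_0)(\xi-y)=0$ we get
$$\pi_*\bigl(\xi^r\cdot[P]\bigr)=\sum_{i=0}^{r-1}x_0^{\,r-1-i}y^i\cdot[X].$$
Since $X$ has class $x_0y$, inequality \eqref{eqn:positive} becomes
$$\sum_{i=1}^{r}x_0^{\,r+1-i}\,y^i\,x_{1/2}^{\,g-r}\ \ge\ 0$$
on $A\times\Gamma$. As $F^2=0$, we have $y^i=x_1^i-i\,m\,x_1^{i-1}F$. By Lemma \ref{lem:numbers}, the $i$-th summand equals
$$(D^g)\left[\frac{d}{g}\left(i(r+1-i)+\frac{(r+1)(g-r)}{4}\right)-i\,m\right].$$
Now $\sum_{i=1}^r i(r+1-i)=r(r+1)(r+2)/6$ and $\sum_{i=1}^r i=r(r+1)/2$. Summing over $i$ and dividing by $r(r+1)(D^g)$, we obtain
$$\frac{d}{g}\left(\frac{r+2}{6}+\frac{g-r}{4}\right)\ \ge\ \frac{m}{2}.$$
The expression in parentheses is $(3g+4-r)/12$, which gives the result.
\end{proof}

\begin{remark}
For $r=1$ the constant is $2g/(g+1)$. For $r=g$, that is when $D$ and $D_a$ meet transversely for one point $a$ of the curve, it is $3g/(g+2)$. These are exactly the upper bounds of \cite{Lazarsfeld} for hyperelliptic and trigonal Jacobians.
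\end{remark}

\subsection{Dimension of the tangency locus}
To apply Proposition \ref{prop:key}, we need to know that a large tangency locus can only be caused by singularities of $D$.

\begin{proposition}\label{prop:tangency}
Let $D$ be an effective ample divisor on $A$, and let $a\in A$ be a point which generates a Zariski dense subgroup. Then
$$\dim T_a\le\dim\Sing(D)+1.$$
\end{proposition}

\begin{proof}
Set $k=\dim\Sing(D)$ and $S=\Sing(D)\cup\Sing(D_a)$. Suppose that $T_a$ has a component $T$ of dimension at least $k+2$, and let $Z\subseteq D\cap D_a$ be its image, with the reduced structure. The fibers of $T\to Z$ have dimension at most one, so $Z\not\subseteq S$. Over $Z^\circ=Z\smallsetminus S$ both differentials are nonzero, and so the fibers are single points. Hence
$$\dim Z=\dim T\ge k+2\ge1.$$

On $Z^\circ$, the differentials embed $\cO_A(-D)$ and $\cO_A(-D_a)$ as line subbundles of $V^*\otimes\cO_{Z^\circ}$. By the definition of $T_a$, these subbundles have the same fiber at every point, and so they coincide. Therefore
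$$\alpha=\cO_A(D_a-D)\in\Pic^0(A)$$
is trivial on $Z^\circ$. The complement of $Z^\circ$ in $Z$ is empty or of codimension at least two. It follows that $\alpha$ becomes trivial on the whole normalization of $Z$.

Since $\dim Z\ge1$, we can thus find a nonconstant morphism $\gamma\colon\Gamma'\to A$ from a smooth projective curve such that $\gamma^*\alpha$ is trivial. On the other hand, $b\mapsto\cO_A(D_b-D)$ is an isogeny $A\to\Pic^0(A)$, so $\alpha$ generates a Zariski dense subgroup of $\Pic^0(A)$. Hence $\gamma^*\colon\Pic^0(A)\to\Pic^0(\Gamma')$ is zero. Its dual, the homomorphism $J(\Gamma')\to A$ induced by $\gamma$, is then zero as well. This contradicts the fact that $\gamma$ is nonconstant.
\end{proof}

\begin{corollary}\label{cor:generating}
Let $D$ be an effective ample divisor on an abelian variety $A$ of dimension $g\ge2$, and set $k=\dim\Sing(D)$. Let $\nu\colon\Gamma\to A$ be as in \S\ref{scn:seshadri}, with image generating $A$. Then
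$$d\ \ge\ \frac{6g}{2g+6+k}\cdot m.$$
\end{corollary}

\begin{proof}
If $k\ge g-3$, this follows from Proposition \ref{prop:key} with $r=1$. Assume that $k\le g-4$. There are only countably many proper closed subgroups of $A$, and each meets the curve $\nu(\Gamma)$ in a finite set. Hence some $a\in\nu(\Gamma)$ generates a Zariski dense subgroup; in particular $a\neq0$. Proposition \ref{prop:tangency} gives $\dim T_a\le k+1$, and we apply Proposition \ref{prop:key} with $r=g-k-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $h=1$, then $C$ is an elliptic curve, so $D\cdot C\ge1=\mult_0(C)$, while the constant in the statement is at most $6/7$.

Assume that $h\ge2$, and let $B$ be the abelian subvariety generated by $C$. For general $b\in A$, consider the effective ample divisor $D'=D_b|_B$ on $B$. It is a translate of a general fiber of $D\to A/B$. By generic smoothness applied to $D\smallsetminus\Sing(D)\to A/B$, we have
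$$\Sing(D')+b\ \subseteq\ \Sing(D)\cap(B+b).$$
The right hand side is a general fiber of $\Sing(D)\to A/B$. It is empty if $\codim_A\Sing(D)>h$, and otherwise has dimension at most $h-\codim_A\Sing(D)$. In either case
$$\dim\Sing(D')\le h-c.$$
We now apply Corollary \ref{cor:generating} to $B$, $D'$ and the normalization of $C$. This gives
$$D\cdot C=D'\cdot C\ \ge\ \frac{6h}{2h+6+(h-c)}\cdot\mult_0(C),$$
as required. \qed

\section{Seshadri constants and singular loci}

\subsection{Andreotti--Mayer loci, and torsion points}
We now deduce the consequences of Theorem \ref{thm:main} listed in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
The divisor $\Theta$ is reduced. Since $A$ is simple, every curve through the origin has $h=g$, and hence $c=g-\dim\Sing(\Theta)$. The inequality is then Theorem \ref{thm:main}. If $\eps(A,\Theta)\le3-\delta$, it gives
$$\dim\Sing(\Theta)\ \ge\ \frac{6g}{3-\delta}-2g-6\ =\ \frac{2\delta g}{3-\delta}-6\ \ge\ \tfrac23\,\delta g-6.$$

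Suppose now that $A$ is the Jacobian of a hyperelliptic curve $\Gamma$. Then $\dim\Sing(\Theta)=g-3$, so the lower bound is $2g/(g+1)$. For a Weierstrass point $w$, the map $\nu(p)=2(p-w)$ has $d=4g$, and it sends all $2g+2$ Weierstrass points to the origin. Hence $\eps(A,\Theta)\le2g/(g+1)$, as in \cite{Lazarsfeld}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Suppose that $(A,\Theta)\notin N_{g-6}$, so that $\Sing(\Theta)$ has codimension at least $7$. Every curve through the origin has $h\ge6$, and therefore $c\ge7$. By Theorem \ref{thm:main}, its ratio is at least
$$\frac{6h}{3h-1}\ \ge\ \frac{6g}{3g-1}\ =\ 2+\frac{2}{3g-1},$$
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Choose a curve $C$ through the origin with ratio less than $3-\delta$, and let $B$ be the abelian subvariety that it generates. Then $\eps(B,\cO_B(D))<3-\delta$. With $h=\dim B$ we have $c=h+1$, so Theorem \ref{thm:main} gives
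$$3-\delta\ >\ \frac{6h}{2h+5}\ =\ 3-\frac{15}{2h+5}.$$
Thus $2h+5<15/\delta$.
\end{proof}

The same estimate bounds the number of torsion points of a given order on a curve.

\begin{corollary}\label{cor:torsion}
Let $D$ be an effective ample divisor on an abelian variety $A$ of dimension $g\ge2$. Let $C\subseteq A$ be an irreducible curve which is not contained in a translate of a proper abelian subvariety. Then for every $n\ge1$,
$$\#\bigl(C\cap A[n]\bigr)\ \le\ \frac{2g+6+\dim\Sing(D)}{6g}\cdot n^2\,(D\cdot C).$$
\end{corollary}

\begin{proof}
We may assume that $C\cap A[n]$ is nonempty. Let $\nu$ be the normalization of $C$ followed by multiplication by $n$. Its image contains the origin and generates $A$. We have $d=n^2(D\cdot C)$ and $m\ge\#(C\cap A[n])$, so Corollary \ref{cor:generating} applies.
\end{proof}

Equality holds for $n=2$ and $D=\Theta$ when $C$ is a hyperelliptic curve, embedded in its Jacobian by means of a Weierstrass point.

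\begin{remark}
Let $(A,\Theta)$ be a simple ppav with $g\ge4$ and $\eps(A,\Theta)<6g/(3g+2)$. Theorem \ref{thm:theta} gives $\dim\Sing(\Theta)\ge g-3$, and equality holds because $\Theta$ is normal \cite[Theorem 1]{EL}. By the theorem of \cite{MP} and \cite{HJ} recalled in the Introduction, $(A,\Theta)$ is a hyperelliptic Jacobian. This conclusion is contained in \cite{GS}, but here it is reached without second order theta functions.
\end{remark}

\subsection{Covers of hyperelliptic Jacobians}
It remains to construct the examples giving the upper bound in Theorem \ref{thm:optimal}. They are \'etale covers of hyperelliptic Jacobians, chosen so that only a few of the branches in the proof of Theorem \ref{thm:theta} are moved away from the origin.

\begin{proposition}\label{prop:examples}
Let $(J,\Theta)$ be the Jacobian of a hyperelliptic curve $\Gamma$ of genus $g\ge2$, and let $1\le n\le g$. There is an isogeny $\rho\colon A\to J$ such that $L=\rho^*\cO_J(\Theta)$ satisfies
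$$\eps(A,L)\le\frac{4g}{2g+1-n}\qquad\text{and}\qquad\dim{\rm Bs}\,|L|\le g-1-n.$$
\end{proposition}

\begin{proof}
Let $w_0,\dots,w_{2g+1}$ be the Weierstrass points, and let $\eta\sim2w_0$ be the hyperelliptic class. Let $H\subseteq J[2]$ be the subgroup generated by the points $w_i-w_0$ with $1\le i\le n$. Let $H^\perp\subseteq J[2]$ be its orthogonal for the Weil pairing. Multiplication by $2$ factors as
$$J\overset{q}{\longrightarrow}A:=J/H^\perp\overset{\rho}{\longrightarrow}J.$$

Two differences of Weierstrass points with disjoint sets of indices are orthogonal. Hence $w_j-w_{2g+1}\in H^\perp$ for all $j>n$. The map
$$\nu\colon\Gamma\to A,\qquad \nu(p)=q(p-w_{2g+1})$$
therefore sends at least $2g+1-n$ points to the origin. Since $q^*L$ is numerically equivalent to $4\Theta$, we have $\deg\nu^*L=4g$. This proves the first inequality.

For $\mu\in J[2]$, the pullback of $\cO_J(\Theta_\mu-\Theta)$ under multiplication by $2$ is the trivial bundle, on which $J[2]$ acts through the Weil pairing with $\mu$. If $\mu\in H$, then $H^\perp$ acts trivially, and so $\rho^*\Theta_\mu\in|L|$. It is thus enough to bound the dimension of $\bigcap_{\mu\in H}\Theta_\mu$. We identify this intersection with
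$$Y=\bigl\{M\in\Pic^{g-1}(\Gamma)\ \big|\ h^0(M+\mu)>0\ \text{ for all }\mu\in H\bigr\}.$$

Let $M\in Y$. Write $M\sim s\eta+G$, where $s\ge0$ and $G$ is an effective divisor containing no member of $|\eta|$. Let $I$ be the set of indices $0\le i\le n$ such that $w_i$ appears in $G$. We claim that
\begin{equation}\label{eqn:count}
2s+|I|\ge n.
\end{equation}
Otherwise there is a subset $I'\subseteq\{0,\dots,n\}\smallsetminus I$ with $2s+2$ elements. Set
$$\mu=\sum_{i\in I'}(w_i-w_0)\in H\qquad\text{and}\qquad G'=G+\sum_{i\in I'}w_i.$$
Then $M+\mu\sim G'-\eta$, and $G'$ is a divisor of degree $g+1$ containing no member of $|\eta|$. Since $K_\Gamma\sim(g-1)\eta$, Riemann--Roch gives
$$h^0(M+\mu)=h^0(g\eta-G').$$
Every member of $|g\eta|$ is a sum of $g$ members of $|\eta|$, whereas $g+1$ of them are needed to contain $G'$. Hence $h^0(M+\mu)=0$, a contradiction.

By \eqref{eqn:count}, the effective divisor $G-\sum_{i\in I}w_i$ has degree
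$$g-1-2s-|I|\ \le\ g-1-n.$$
There are finitely many choices of $s$ and $I$, and so $\dim Y\le g-1-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The lower bound follows from Corollary \ref{cor:generating}. Simple hyperelliptic Jacobians exist in every dimension $g\ge2$; see for instance \cite{Zarhin}. By Theorem \ref{thm:theta}, they give equality for $c=3$.

For the upper bound, apply Proposition \ref{prop:examples} to such a Jacobian with $n=c-1$. The abelian variety $A$ is simple. By Bertini's theorem, a general $D\in|L|$ is smooth outside the base locus, so $\dim\Sing(D)\le g-c$. Finally, $\eps(A,D)\le4g/(2g+2-c)$.
\end{proof}

\end{document}
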